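\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.42cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\mult}{\operatorname{mult}}

\title{Non-solidity via two disjoint fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the non-solidity criterion of Campo and Duarte Guerreiro. In place of subadjunction and the uniruledness theorem of Boucksom, Demailly, P\u{a}un and Peternell, it uses the discrepancy of a single blowup. The same proof removes the Cohen--Macaulay and $\Q$-Gorenstein assumptions and replaces bigness by one numerical inequality.
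\end{abstract}

\section{Introduction} \label{sect:intro}

All varieties in this note are complex and projective. The Minimal Model Program (MMP) turns a smooth variety whose canonical class is not pseudo-effective into a \textit{Mori fibre space} (see \cite[Corollary~1.3.3]{BCHM}). This is a contraction $\sigma \colon V \rightarrow S$ such that $V$ is $\Q$-factorial and terminal, $\dim S < \dim V$, $\rho(V/S)=1$, and $-K_V$ is $\sigma$-ample. It is called \textit{strict} if $\dim S>0$. Solidity asks whether a birational class contains a strict one (cf.\ \cite[Definition~1.4]{AO} and \cite[Definition~1.1]{CDG}).

\begin{Def}
A variety of dimension at least two is \textit{non-solid} if it is birational to a strict Mori fibre space.
\end{Def}

Such a variety is automatically uniruled. As in \cite{CDG}, the dimension is assumed to be at least two whenever solidity is discussed. Our purpose is to give a simpler proof of the main theorem of that paper.

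\begin{Thm}[{Campo--Duarte Guerreiro, \cite[Theorem~2.2]{CDG}}] \label{thm:CDG}
Let $X$ be a normal Cohen--Macaulay variety with $\Q$-Cartier canonical divisor, and let $A$ be an ample $\Q$-Cartier Weil divisor on $X$. Let $s_0 \in H^0(X,m_0A)$ and $s_1 \in H^0(X,m_1A)$, with $m_0,m_1>0$, be independent elements of $\bigoplus_{m \geq 0} H^0(X,mA)$, and set $l \coloneqq \lcm(m_0,m_1)$. If $-(K_X+lA)$ is big, then $X$ is non-solid.
\end{Thm}

Here independent means algebraically independent. Both in \cite{CDG} and below, this serves only to produce a pencil in $|lA|$. Our argument gives the following stronger statement at no extra cost.

\begin{Thm*}[= Theorem \ref{thm:main}]
Let $X$ be a normal variety of dimension $d \geq 2$, and let $A$ be an ample $\Q$-Cartier divisor on $X$. If some Weil divisor $L$ satisfies $h^0(X,L) \geq 2$ and $(K_X+L)\cdot A^{d-1}<0$, then $X$ is non-solid.
\end{Thm*}

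The only earlier proof of Theorem \ref{thm:CDG} known to us is the one in \cite{CDG}, which extends an argument of Abban, Cheltsov and Park for Fano 3-fold hypersurfaces \cite[Section~2]{ACP}. It normalises a general member of the pencil, applies subadjunction, and restricts the big divisor to that member. It then invokes \cite[Corollary~0.3]{BDPP} to show that the member is uniruled, and ends with an MMP over $\PP^1$. The result quoted from \cite{BDPP} depends in turn on the duality between pseudo-effective divisors and movable curves, and on bend-and-break.

We keep the pencil and the appeal to \cite[Corollary~1.3.3]{BCHM}, but we need no information on the geometry of the members. After resolving the pencil, we take two general fibres $F_0,F_1$ and run the MMP for $K+\frac12(F_0+F_1)$ over a point. The pair stays terminal, and this prevents the two fibres from meeting. Hence the output cannot have Picard rank one. The only other inputs are textbook properties of terminal singularities.

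The idea of running an MMP with a mobile linear system as boundary, and of controlling its base locus through terminality, is due to Alexeev \cite[Section~1]{Alexeev}, who used it for anticanonical systems on 3-folds. Such pairs also underlie Corti's treatment of the Sarkisov Program \cite{Corti}. Our contribution is to observe that this idea, applied to a base point free pencil, gives non-solidity directly.

\section{Non-solidity} \label{sect:main}

This section contains the proofs of Theorems \ref{thm:main} and \ref{thm:CDG}. Recall that a pair $(W,\Delta)$ is \textit{terminal} if every exceptional divisor over $W$ has positive discrepancy with respect to it. Besides resolution of singularities, we use the following standard results.

\begin{enumerate}[label=(\Alph*)]
\item \label{f:smooth} If $D$ is a smooth, possibly disconnected, divisor on a smooth variety $W$, then $(W,\frac12 D)$ is terminal and klt \cite[Corollary~2.31]{KM}.

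\item \label{f:mmp} Let $(W,\Delta)$ be a $\Q$-factorial klt pair with $K_W+\Delta$ not pseudo-effective. Then there are a $(K_W+\Delta)$-MMP $\chi \colon W \dashrightarrow V$ and a contraction $\sigma \colon V \rightarrow S$ such that $V$ is $\Q$-factorial, $\dim S<\dim V$, $\rho(V/S)=1$, and $-(K_V+\chi_*\Delta)$ is $\sigma$-ample \cite[Corollary~1.3.3]{BCHM}.

\item \label{f:term} If in \ref{f:mmp} the pair $(W,\Delta)$ is terminal and $\chi$ contracts no component of $\Delta$, then $(V,\chi_*\Delta)$ is terminal \cite[Corollaries~3.42 and~3.43]{KM}.

\item \label{f:codim} A terminal variety is smooth in codimension two \cite[Corollary~5.18]{KM}.
\end{enumerate}

In the next lemma the fibres need not be connected.

\begin{Lem} \label{lem:fibres}
Let $W$ be a smooth variety of dimension at least two, and let $F$ be a fibre of a surjective morphism $\varphi \colon W \rightarrow \PP^1$. If $K_W+F$ is not pseudo-effective, then $W$ is non-solid.
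\end{Lem}

\begin{proof}
All but finitely many fibres of $\varphi$ are smooth. Take two distinct smooth fibres $F_0,F_1$ and set
\begin{equation*}
\Delta \coloneqq \tfrac12(F_0+F_1) \sim_{\Q} F .
\end{equation*}
By \ref{f:smooth} the pair $(W,\Delta)$ is terminal and klt, so \ref{f:mmp} gives $\chi \colon W \dashrightarrow V$ and $\sigma \colon V \rightarrow S$. The same $\chi$ and $\sigma$ serve for every choice of $F_0,F_1$, because the $\Q$-linear equivalence class of $\Delta$ does not depend on that choice. Since $\chi$ contracts only finitely many divisors, we may therefore assume that it contracts no component of $\Delta$.

Then $D_0 \coloneqq \chi_*F_0$ and $D_1 \coloneqq \chi_*F_1$ are non-zero effective $\Q$-Cartier divisors without common components. By \ref{f:term} the pair $(V,\frac12(D_0+D_1))$ is terminal, and hence so is $V$. If $C$ is a curve contracted by $\sigma$ through a point outside $D_0 \cup D_1$, then $K_V \cdot C \leq (K_V+\chi_*\Delta)\cdot C<0$. As $\rho(V/S)=1$, the divisor $-K_V$ is $\sigma$-ample. Thus $\sigma$ is a Mori fibre space.

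Suppose that $S$ is a point. Then $\rho(V)=1$, so $D_0$ is ample, and it meets $D_1$ because $\dim D_1 \geq 1$. Both divisors are $\Q$-Cartier, so an irreducible component $Z$ of $D_0 \cap D_1$ has codimension two in $V$. By \ref{f:codim}, $V$ is smooth at the generic point of $Z$. Blowing up $Z$ therefore gives an exceptional divisor whose discrepancy with respect to $(V,\frac12(D_0+D_1))$ is
\begin{equation*}
1-\tfrac12\mult_Z D_0-\tfrac12\mult_Z D_1 \leq 0 .
\end{equation*}
This is impossible for a terminal pair. Hence $\dim S>0$.
\end{proof}

For a Weil divisor $D$ on a normal $d$-fold and an ample $\Q$-Cartier divisor $A$, the number $D \cdot A^{d-1}$ is the degree of the cycle $D$ with respect to $A$. It is defined whether or not $D$ is $\Q$-Cartier, and it depends only on the linear equivalence class of $D$.

\begin{Thm} \label{thm:main}
Let $X$ be a normal variety of dimension $d \geq 2$, and let $A$ be an ample $\Q$-Cartier divisor on $X$. If some Weil divisor $L$ satisfies $h^0(X,L) \geq 2$ and $(K_X+L)\cdot A^{d-1}<0$, then $X$ is non-solid.
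\end{Thm}

\begin{proof}
We may take $L$ effective. Then there is a non-constant rational function $f$ on $X$ whose divisor of poles is at most $L$. Let $\psi \colon W \rightarrow X$ be a resolution of singularities on which $f$ defines a morphism $\varphi \colon W \rightarrow \PP^1$. The fibre $F \coloneqq \varphi^*(\infty)$ is the divisor of poles of $f$ on $W$, so $\psi_*F \leq L$. By the projection formula,
\begin{equation*}
(K_W+F)\cdot(\psi^*A)^{d-1} = (K_X+\psi_*F)\cdot A^{d-1} \leq (K_X+L)\cdot A^{d-1} < 0 .
\end{equation*}
Since $\psi^*A$ is nef, $K_W+F$ is not pseudo-effective, and Lemma \ref{lem:fibres} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CDG}]
The sections $s_0^{l/m_0}$ and $s_1^{l/m_1}$ are linearly independent, so $h^0(X,lA) \geq 2$. The big divisor $-(K_X+lA)$ is $\Q$-linearly equivalent to a non-zero effective $\Q$-divisor, so its degree with respect to $A$ is positive. Now apply Theorem \ref{thm:main} with $L=lA$.
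\end{proof}

\section{Case Study: three pencils} \label{sect:examples}

We close with three examples, none of which is needed above. They illustrate the role of the boundary, the sharpness of the inequality, and the difference between the two proofs.

\begin{Ex}
A pencil of lines in $\PP^2$ is resolved by the blowup $W$ of a point, with exceptional curve $E$. A $K_W$-MMP may contract $E$ and return to $\PP^2$. For a fibre $F$ we have $(K_W+cF)\cdot E=c-1$. Thus $c=1$, the value used in Lemma \ref{lem:fibres}, is the smallest coefficient that forbids this contraction.
\end{Ex}

\begin{Ex}
Let $X \subset \PP^4$ be a smooth quartic 3-fold, and let $L=A$ be a hyperplane section. Then $|L|$ contains a pencil and $(K_X+L)\cdot A^2=0$. However, $X$ is birationally rigid, hence solid, by the work of Iskovskikh and Manin \cite{IM}. So the inequality in Theorem \ref{thm:main} has to be strict.
\end{Ex}

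\begin{Ex}
The proof in \cite{CDG} shows along the way that the general member of the pencil is uniruled. This is not part of Theorem \ref{thm:CDG}, and our proof does not give it. In fact it can fail under the hypotheses of Theorem \ref{thm:main}. Let $X=\PP^1 \times T$, where $T$ is an abelian variety of positive dimension, and let $L=\{0\}\times T$. Then $h^0(X,L)=2$ and $K_X+L \sim -L$, so Theorem \ref{thm:main} applies for every ample $A$. Yet no member of $|L|$ contains a rational curve. Here Lemma \ref{lem:fibres}, with $W=X$, produces the other projection $X \rightarrow T$.
\end{Ex}

\end{document}
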